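\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\rmH}{{\rm H}}
\newcommand{\hH}{\widehat{\rm H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}{Claim}

\begin{document}

\title{Infinitely many planar loops with prescribed,\\ asymptotically constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} A continuous function $\rmH$ on the plane that tends to $1$ at infinity is the curvature of infinitely many closed curves, provided that $\int|\nabla\rmH(z)\cdot z|^2dz\le4\pi$. We need no rate of convergence and no comparison between $\rmH$ and its limit. Without the integral bound, we show that $\lambda\rmH$ is the curvature of a closed curve for almost every $\lambda$.}

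\section{Introduction}

Given a continuous function $\rmH:\R^2\to\R$, an {\em $\rmH$-loop} is a solution to
\begin{equation}\label{eq:problem}
u''=|u'|\,\rmH(u)\,iu',\qquad u\in C^2(\Sph^1,\R^2)\ \text{ non constant}.
\end{equation}
Thus $u$ is a closed curve, travelled at constant speed, whose curvature is prescribed by $\rmH$. Equivalently, it is a closed magnetic geodesic for the field $\rmH$. The existence question goes back to \cite{BCG}. We study it for curvatures satisfying
$$
\rmH\in C^0(\R^2),\qquad \rmH(z)\to1\quad\text{as }|z|\to\infty.
\leqno{(H_\infty)}
$$

Cora and Musina \cite{CM} introduced the quantity
$$
N_\rmH:=\frac1{\sqrt{4\pi}}\Big(\int_{\R^2}|\nabla\rmH(z)\cdot z|^2dz\Big)^{1/2},
$$
where the derivative is distributional. They found one $\rmH$-loop under three assumptions: $N_\rmH<1$, $\rmH(z)-1=o(|z|^{-1})$, and $\rmH\ge1$ on some disc of radius $2(1+N_\rmH)$. We remove the decay rate and the third assumption, we include the endpoint $N_\rmH=1$, and we obtain infinitely many loops.

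We identify loops that differ by a rotation of $\Sph^1$. A loop is {\em primitive} if it is not an iterate $u(k\theta)$, $k\ge2$, of another loop. Its {\em turning number} is the degree of $u'/|u'|$.

\begin{Theorem}\label{T:main}
Assume $(H_\infty)$ and $N_\rmH\le1$. Then there exist infinitely many primitive $\rmH$-loops. More precisely,
\begin{itemize}
\item[$i)$] there is an $\rmH$-loop with turning number $1$;
\item[$ii)$] if there are only finitely many such loops, then every sufficiently large prime is the turning number of a primitive $\rmH$-loop.
\end{itemize}
\end{Theorem}

The theorem is false without $(H_\infty)$, and the loop in $i)$ can be unique. If $\rmH$ is locally Lipschitz, distinct primitive loops have distinct images. These facts are proved in the Appendix.

An earlier theorem of Musina \cite[Theorem 2.5]{Mu} gives one loop when $\rmH\in C^1(\R^2)$, $\rmH(z)-1=o(|z|^{-1})$, $\rmH\ge1$ outside a disc, and
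$$
M_\rmH:=\sup_{z\in\R^2}|z|\,|\nabla\rmH(z)\cdot z|<1.
$$
Neither of the conditions $M_\rmH<1$ and $N_\rmH<1$ implies the other \cite{CM}. We treat them together by means of
\begin{equation}\label{eq:kappa}
\kappa_\rmH:=\inf\big\{\|Y\|_\infty~\big|~Y\in L^\infty(\R^2,\R^2),\ \dv Y=\nabla\rmH(z)\cdot z\big\}\in[0,\infty],
\end{equation}
a quantity in the spirit of Steffen's isoperimetric conditions \cite{Ste}. In Section \ref{S:Hardy} we show that $\kappa_\rmH<1$ if $M_\rmH<1$ or $N_\rmH\le1$. So the next result contains Theorem \ref{T:main} and the existence theorems just quoted. It also offers a one-sided condition that involves no derivative of $\rmH$.

\begin{Theorem}\label{T:general}
Assume $(H_\infty)$ and one of the following conditions:
\begin{itemize}
\item[$(a)$] $\kappa_\rmH<1$;
\item[$(b)$] there is $d>0$ such that $2\rmH(z)>-d^2(d^2+|z|^2)^{-3/2}$ for all $z\in\R^2$.
\end{itemize}
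Then the conclusions of Theorem \ref{T:main} hold.
\end{Theorem}

Caldiroli and Capietto \cite{CC} avoided global conditions by inserting a parameter. They found a $\lambda\rmH$-loop for almost every $\lambda$, assuming $(H_\infty)$ and that $\rmH>1$ on the far part of an open sector (they also give a less explicit variant of this assumption). Our method needs $(H_\infty)$ only.

\begin{Theorem}\label{T:ae}
Assume $(H_\infty)$. Then a $\lambda\rmH$-loop exists for almost every $\lambda>0$. More precisely, there is $\lambda_\rmH\in(0,\infty]$ such that $\lambda\rmH$ satisfies the conclusions of Theorem \ref{T:main} for almost every $\lambda\in(0,\lambda_\rmH)$, and an embedded $\lambda\rmH$-loop exists for every $\lambda>\lambda_\rmH$.
\end{Theorem}

We could not decide whether $(H_\infty)$ alone yields a loop for {\em every} $\lambda$.

The earlier multiplicity results for \eqref{eq:problem} that we know of concern symmetric or almost constant curvatures, see for instance \cite{CalCo,GR,Mu}. A statement of the same form as $ii)$ was proved by Ginzburg, G\"urel and Macarini \cite{GGM} for smooth, nowhere vanishing magnetic fields on closed surfaces of positive genus, at low energy.

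The proofs in \cite{CC,CM,Mu} take place in $H^1(\Sph^1,\R^2)$, where the turning number is not defined. We work in phase space instead. For each integer $q\ge1$ and each small $\eps>0$ we construct two min-max levels $\sigma^\pm$ with three properties.
\begin{itemize}
\item Each level is the energy of a loop with turning number $q$, or equals $q\pi$, the energy of a $q$-fold circle at infinity.
\item The two levels differ if there are finitely many loops with turning number $q$.
\item $|\sigma^\pm-q\pi|\le cq\eps+C_\eps$, with constants independent of $q$.
\end{itemize}
For $q=1$ the first two properties give $i)$. Since the energy is linear under iteration, for large $q$ the iterates of finitely many loops cannot account for both levels. This gives $ii)$.

Playing a linear spectrum against a sublinear bound is an idea of Viterbo \cite{Vi}, developed by Schwarz \cite{Sch}. We also use Struwe's monotonicity argument \cite{St}, guiding centre coordinates as in Arnold's work on the flat torus \cite{Ar}, and Hamiltonians with a large jump to detect non contractible orbits, as in \cite{BPS}.

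Sections \ref{S:Hardy} and \ref{S:area} contain the analytic estimates, and Section \ref{S:sympl} the symplectic tools. The theorems are proved in Section \ref{S:proof}.

{\small
\paragraph{Notation.}
We identify $\R^2$ with $\mathbb C$. The open disc of radius $r$ about $z$ is $\D_r(z)$, and $\D_r=\D_r(0)$. We let $\varrho_\eta$ be a nonnegative radial mollifier supported in $\D_\eta$, and we put $\Lambda f=\nabla f(z)\cdot z$ for any distribution $f$. A closed $C^1$ curve $u$ has length $\ell(u)$ and winding number $j_u(z)$ about $z$, with $j_u=1$ inside a counterclockwise circle. In Sections \ref{S:Hardy}--\ref{S:proof}, $(H_\infty)$ is always assumed.
}

\section{A Hardy inequality and the quantity $\kappa_\rmH$}\label{S:Hardy}

For a distribution $f$ on $\R^2$ let
$$
\|f\|_*=\sup\big\{\langle f,\f\rangle~\big|~\f\in C^\infty_c(\R^2),\ \|\nabla\f\|_1\le1\big\}.
$$
By the Hahn--Banach theorem, $\|f\|_*$ is the least $L^\infty$ norm of a vector field with divergence $f$. Thus $\kappa_\rmH=\|\Lambda\rmH\|_*$. The classical Sobolev and Hardy inequalities
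\begin{equation}\label{eq:SH}
\sqrt{4\pi}\,\|\f\|_2\le\|\nabla\f\|_1,\qquad \int_{\R^2}\frac{|\f|}{|z|}\,dz\le\|\nabla\f\|_1
\end{equation}
give $\kappa_\rmH\le N_\rmH$ and, when $\rmH$ is $C^1$, $\kappa_\rmH\le M_\rmH$. The next lemma replaces the $L^2$ Hardy inequality used in \cite{CM}.

\begin{Lemma}\label{L:Hardy}
It holds that $\|\rmH-1\|_*\le\kappa_\rmH$.
\end{Lemma}

\begin{proof}
Assume $\kappa_\rmH<\infty$. For $\f\in C^\infty_c(\R^2)$ put $\f_t(z)=t^{-2}\f(z/t)$. Then $t\partial_t\f_t=-\dv(z\f_t)$, and $\int(\rmH-1)\f_t\,dz\to0$ as $t\to\infty$. Hence
\begin{equation}\label{eq:repr}
\int_{\R^2}(\rmH-1)\f\,dz=-\int_1^\infty\langle\Lambda\rmH,\f_t\rangle\,\frac{dt}t.
\end{equation}
The conclusion follows because $\|\nabla\f_t\|_1=t^{-1}\|\nabla\f\|_1$.
\end{proof}

\begin{Lemma}\label{L:endpoint}
If $N_\rmH\le1$, then $\kappa_\rmH<1$.
\end{Lemma}

\begin{proof}
Otherwise $\kappa_\rmH=N_\rmH=1$. By \eqref{eq:SH}, a maximizing sequence for $\|\Lambda\rmH\|_*$ has a weak limit point $\f\in L^2(\R^2)$, of total variation at most $1$. Thus
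$$
1=\int_{\R^2}\f\,\Lambda\rmH\,dz\le\sqrt{4\pi}\,\|\f\|_2\le1.
$$
So $\Lambda\rmH$ is proportional to $\f$, and $\f$ is extremal for the Sobolev inequality among functions of finite variation. These extremals are the multiples of characteristic functions of discs. Hence $\Lambda\rmH=c\,{\bf 1}_D$ for a disc $D$ and some $c\ne0$, and \eqref{eq:repr} gives
$$
\rmH(\rho e^{i\theta})=1-c\int_\rho^\infty{\bf 1}_D(te^{i\theta})\,\frac{dt}t .
$$
Let $\rho\to0$. If $0\in\overline D$, the integral diverges for an interval of angles $\theta$. If $0\notin\overline D$, its limit is zero on one interval of angles and positive on another. Both cases contradict the continuity of $\rmH$ at the origin.
\end{proof}

We now approximate $\rmH$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $n\ge2$ put
$$
\chi_n(z)=\chi\Big(\frac{\log|z|}{\log n}\Big),\qquad
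\rmH_n=1+\varrho_{1/n}*\big(\chi_n(\rmH-1)\big).
$$
Then $\rmH_n$ is smooth, $\rmH_n=1$ outside $\D_{n+1}$, $\|\rmH_n\|_\infty\le\|\rmH\|_\infty$, and $\rmH_n\to\rmH$ uniformly on $\R^2$.

\begin{Lemma}\label{L:approx}
It holds that $\limsup_{n\to\infty}\kappa_{\rmH_n}\le\kappa_\rmH$.
\end{Lemma}

\begin{proof}
Assume $\kappa_\rmH<\infty$. By the second inequality in \eqref{eq:SH},
$$
\|gf\|_*\le\big(\|g\|_\infty+\||z|\nabla g\|_\infty\big)\|f\|_*\qquad\text{for }g\in C^\infty_c(\R^2).
$$
The functions $|z||\nabla\chi_n|$ and $|z||\nabla\Lambda\chi_n|$ tend to zero uniformly. Let $k_n=\chi_n(\rmH-1)$. Since $\Lambda k_n=\chi_n\Lambda\rmH+(\Lambda\chi_n)(\rmH-1)$, Lemma \ref{L:Hardy} gives $\|\Lambda k_n\|_*\le\kappa_\rmH+o(1)$.

Write $\varrho=\varrho_{1/n}$. Taking the divergence in $z(\varrho*k_n)=\varrho*(zk_n)+(z\varrho)*k_n$ we get
$$
\Lambda\rmH_n=\varrho*\Lambda k_n+\dv\big((z\varrho)*k_n\big).
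$$
Therefore $\kappa_{\rmH_n}\le\|\Lambda k_n\|_*+\|k_n\|_\infty/n$.
\end{proof}

Let $\cZ_n=10n\Z^2$. We denote by $\hH_n$ the $\cZ_n$-periodic function that agrees with $\rmH_n$ on the square $[-5n,5n]^2$.

\section{Area functionals and length estimates}\label{S:area}

For $r>0$, a continuous weight $f$ and a closed $C^1$ curve $u$, we define the energy
$$
E_r(u;f)=r\,\ell(u)-\int_{\R^2}f\,j_u\,dz .
$$
We recall Green's formula
\begin{equation}\label{eq:Green}
\int_{\R^2}(\dv Q)\,j_u\,dz=-\oint Q(u)\cdot iu'.
\end{equation}
It shows that $j_u$ has total variation at most $\ell(u)$. Mollifying $j_u$, we obtain
\begin{equation}\label{eq:iso}
\Big|\int_{\R^2}f\,j_u\,dz\Big|\le\|f\|_*\,\ell(u).
\end{equation}
The choice $Q(z)=z\int_0^1f(sz)s\,ds$ shows that $E_r(u;f)$ is continuous under $C^1$ convergence of $u$ and locally uniform convergence of $f$.

The threshold in Theorem \ref{T:ae} will be $\lambda_\rmH=1/r_\rmH$, where
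$$
r_\rmH:=\inf\big\{\|X\|_\infty~\big|~X\in C^\infty_c(\R^2,\R^2),\ \rmH+\dv X>0\text{ on }\R^2\big\}.
$$
In connection with $(b)$ we put
$$
W(z)=z(d^2+|z|^2)^{-1/2},\qquad m(z)=d^2(d^2+|z|^2)^{-3/2}.
$$
Then $|W|<1$, and $DW$ is symmetric with least eigenvalue $m$.

\begin{Lemma}\label{L:rH}
We have $r_\rmH<\infty$. If $(a)$ or $(b)$ holds, then $r_\rmH<1$.
\end{Lemma}

\begin{proof}
Let $X$ be a smooth bounded field such that $\inf(\rmH+\dv X)>0$. The function
$$
\rmH+\dv(\chi_nX)=\chi_n(\rmH+\dv X)+(1-\chi_n)\rmH+\nabla\chi_n\cdot X
$$
is positive for large $n$, so that $r_\rmH\le\|X\|_\infty$. Since $\dv W\ge2m$, we can always take $X=tW$ with $t$ large, and under $(b)$ we can take $X=W/2$.

Under $(a)$, Lemma \ref{L:Hardy} provides a field $X_0$ with $\dv X_0=1-\rmH$ and $\|X_0\|_\infty<1$. As $\rmH$ is uniformly continuous, we can take $X=\varrho_\eta*X_0$ with $\eta$ small.
\end{proof}

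Below the threshold a loop is found by minimization, following an idea of Taimanov \cite{Ta}.

\begin{Lemma}\label{L:Taimanov}
If $0<r<r_\rmH$, there exists an embedded $(\rmH/r)$-loop.
\end{Lemma}

\begin{proof}
In $C^0(\R^2\cup\{\infty\})$, the convex set $\{\rmH+\dv X~|~X\in C^\infty_c,\ \|X\|_\infty\le r\}$ is disjoint from the open cone of positive functions. Hence there is a probability measure $\mu$ on $\R^2\cup\{\infty\}$ such that $\int(\rmH+\dv X)\,d\mu\le0$ for all such $X$. It follows that on $\R^2$ the measure $\mu$ has a density $g\in BV(\R^2)$, and that
$$
r\,|Dg|(\R^2)+\int_{\R^2}\rmH g\,dz+\mu(\{\infty\})\le0 .
$$
In particular $g\not\equiv0$. By the coarea formula, some superlevel set $A$ of $g$ has finite positive measure and satisfies
$$
\mathcal F(A):=r\,{\rm Per}(A)+\int_A\rmH\,dz\le0.
$$

Let $D$ be a disc outside which $\rmH>0$. Intersection with $D$ does not increase $\mathcal F$, and $|A\cap D|>0$. By the direct method, $\mathcal F$ has a bounded minimizer of positive measure among all sets of finite measure. It is an almost minimizer of the perimeter in the plane, so its boundary consists of disjoint $C^1$ Jordan curves \cite[Theorems 21.8 and 28.1]{Ma}. Orient one of them so that the set lies on its right. By the Euler--Lagrange equation its curvature is the continuous function $\rmH/r$, and so it is of class $C^2$.
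\end{proof}

Apart from Lemma \ref{L:rH}, conditions $(a)$ and $(b)$ enter only through the next estimate. In case $(a)$ it rests on the dilation identity already used in \cite{CM,Mu}.

\begin{Lemma}\label{L:length}
Assume $(a)$ or $(b)$. There are $\delta_0,c>0$ such that, for $n$ large and $\rho\in[1,1+\delta_0]$, any $(\hH_n/\rho)$-loop $u$ with turning number $q\ge1$ satisfies
$$
\ell(u)\le c\,\big(q+|E_\rho(u;\hH_n)|\big).
$$
\end{Lemma}

\begin{proof}
Suppose that some point of $u$ has distance larger than $2\rho$ from $\D_{n+1}+\cZ_n$. By uniqueness for the Cauchy problem, $u$ is then a circle and $\ell(u)=2\pi\rho q$. Otherwise, up to a translation in $\cZ_n$, the loop lies in the closure of $\D_{n+1+2\rho}$, where $\hH_n=\rmH_n$. We parametrize it by arclength and write $k=\rmH_n(u)/\rho$ for its curvature.

Assume $(a)$. Formula \eqref{eq:Green} with $Q(z)=\rmH_n(z)z$ gives
$$
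\int_{\R^2}(2\rmH_n+\Lambda\rmH_n)\,j_u\,dz=-\rho\oint u\cdot u''=\rho\,\ell(u).
$$
By \eqref{eq:iso} we infer that
$$
2E_\rho(u;\rmH_n)=\rho\,\ell(u)+\int_{\R^2}(\Lambda\rmH_n)\,j_u\,dz\ge(1-\kappa_{\rmH_n})\,\ell(u),
$$
and Lemma \ref{L:approx} concludes the proof in this case.

Assume $(b)$, and let $f_\pm=\max\{\pm f,0\}$. The set $\{\rmH\le0\}$ is compact. So we can fix $t<1$, close to $1$, such that $(1-t)\rmH_+-2\rmH_-+tm\ge2\gamma$ on $\R^2$ for some $\gamma>0$. If $n$ is large and $\delta_0$ is small, the same expression with $\rmH_n/\rho$ in place of $\rmH$ is at least $\gamma$. Since $(W(u)\cdot u')'$ has zero integral,
$$
2\pi q=\oint k=\oint\Big(k\big(1+tW(u)\cdot iu'\big)+t\,DW(u)u'\cdot u'\Big)\ge\gamma\,\ell(u).
$$
The lemma is proved.
\end{proof}

\section{Phase space and spectral invariants}\label{S:sympl}

For a symplectic form $\omega$ and a Hamiltonian $G$, we write Hamilton's equation as $\omega(\,\cdot\,,\dot x)=dG$. On $\R^4$, with coordinates $(z,v)$, we consider the form
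$$
\omega_n=d(v\cdot dz)-\hH_n(z)\,dz_1\wedge dz_2 .
$$
The trajectories of a Hamiltonian $f(|v|)$ satisfy
\begin{equation}\label{eq:flow}
|v|=\rho=\text{const},\qquad\dot z=f'(\rho)\,v/\rho,\qquad\dot v=\hH_n(z)\,i\dot z .
\end{equation}
If $f'(\rho)>0$, then $z$ has speed $f'(\rho)$ and curvature $\hH_n(z)/\rho$.

\subsection{Guiding centre coordinates}

\begin{Lemma}\label{L:normal}
Let $r_\rmH<r_0<r_1$ and $\eps>0$. There are constants $C\ge r_1+3\eps$ and $R>0$ with the following property. For any large $n$ there exist a smooth $\cZ_n$-periodic function $B_n$ with values in $[\frac12,\frac32]$, and a diffeomorphism $\Psi_n(z,v)=(\zeta,p)$ of $\R^4$ commuting with the translations in $\cZ_n\times\{0\}$, such that
$$
\Psi_n^*\Omega_n=\omega_n,\qquad\text{where}\quad\Omega_n=dp_1\wedge dp_2-B_n(\zeta)\,d\zeta_1\wedge d\zeta_2 .
$$
Moreover,
\begin{itemize}
\item[$i)$] if $|v|\le r_1+1$, then $|p|+|\zeta-z|\le C$;
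\item[$ii)$] if $|v|\ge r_0$, then $p\ne0$; along any closed curve in $\{|v|\ge r_0\}$, the vectors $p$ and $v$ have the same degree;
\item[$iii)$] if $|v|\le r_1+1$ and $\zeta\notin\D_R+\cZ_n$, then $|p-v|\le\eps$;
\item[$iv)$] the maps $\Psi_n^{-1}$ are uniformly equicontinuous on $\{|p|\le C\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We use Moser's method \cite{Mo} twice. Fix $X\in C^\infty_c$ with $\|X\|_\infty<r_0$ and $\rmH+\dv X>0$. Below, $\eta>0$ is small and independent of $n$, and $c$ denotes absolute constants.

\medskip\noindent{\bf Step 1:} {\em We make the field positive and regular.}

The vector field $\Gamma(z)=-\frac z{2\pi|z|^2}\int_{\{|w|>|z|\}}\varrho_\eta\,dw$ has compact support, and satisfies $\|\Gamma\|_1\le\eta$ and $\dv(\Gamma*f)=\varrho_\eta*f-f$. Let $\widehat X$ be the $\cZ_n$-periodic extension of $X$, and put
$$
X_n=\widehat X+\Gamma*\hH_n,\qquad
b_n=\hH_n+\dv X_n=\varrho_\eta*\hH_n+\dv\widehat X,\qquad
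b=\varrho_\eta*\rmH+\dv X.
$$
We have $\|X_n-\widehat X\|_\infty\le\eta\|\rmH\|_\infty$. So, for $\eta$ small, $\|X_n\|_\infty<r_0$ and $\inf b>0$. The fields $X_n$ are smooth and uniformly equicontinuous. The functions $b_n$ are bounded in $C^1$, and $b_n-b\to0$ uniformly on $[-5n,5n]^2$.

\medskip\noindent{\bf Step 2:} {\em We make the field close to $1$.}

Since $b\to1$ at infinity, there is a smooth $B$ such that $|B-1|\le\eta$ and $b-B$ has compact support and zero integral. Indeed, it suffices to remove the part of $b-1$ lying in a large disc and to spread its integral over a much larger one. Write $b-B=\dv Z$ with $Z\in C^\infty_c$. The time-one map $\psi$ of the field $Z/((1-t)b+tB)$ is the identity outside a compact set, and $B(\psi)\det D\psi=b$.

We extend $\psi$ from $[-5n,5n]^2$ so that it commutes with $\cZ_n$, and define $B_n$ by $B_n(\psi)\det D\psi=b_n$. Then $|B_n-1|\le2\eta$ for large $n$, and the functions $B_n$ are bounded in $C^1$. Put
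$$
w=\psi(z),\qquad p=D\psi(z)^{-T}\big(v+iX_n(z)\big),\qquad\zeta=w+ip,
$$
and call $\Psi_n'$ the diffeomorphism $(z,v)\mapsto(\zeta,p)$. From $p\cdot dw=(v+iX_n)\cdot dz$ and $d(iX_n\cdot dz)=\dv X_n\,dz_1\wedge dz_2$ we get
$$
\omega_n=d(p\cdot dw)-B_n(w)\,dw_1\wedge dw_2 .
$$
A direct computation gives $d(p\cdot dw)-dw_1\wedge dw_2=dp_1\wedge dp_2-d\zeta_1\wedge d\zeta_2$. Let $\vartheta=(B_n-1)\,dw_1\wedge dw_2$ and $g_t(\zeta,p)=\zeta-tip$. By the homotopy formula, $\Psi_n'$ carries $\omega_n$ to
$$
\Omega_n-(g_1^*\vartheta-g_0^*\vartheta)=\Omega_n-d\beta,\qquad\text{where}\quad
\beta(\xi)=\int_0^1\vartheta_{g_t}(-ip,dg_t\,\xi)\,dt .
$$
Notice that $|\beta|\le c\eta|p|$ and $|d\beta|\le c\eta$.

\medskip\noindent{\bf Step 3:} {\em We remove $d\beta$.}

For $\eta$ small the forms $\Omega_n-t\,d\beta$, $t\in[0,1]$, are uniformly nondegenerate. The equation $(\Omega_n-t\,d\beta)(V_t,\cdot)=\beta$ defines a $\cZ_n$-periodic vector field with $|V_t|\le c\eta|p|$. Its time-one map $\mu_n$ is therefore globally defined. It satisfies $\mu_n^*(\Omega_n-d\beta)=\Omega_n$ and, by Gronwall's lemma,
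\begin{equation}\label{eq:mu}
|\mu_n^{\pm1}(\zeta,p)-(\zeta,p)|\le c\eta|p| .
\end{equation}
We set $\Psi_n=\mu_n^{-1}\circ\Psi_n'$.

Property $i)$ is clear. Property $ii)$ holds for $\Psi_n'$, because $\|X_n\|_\infty<r_0$ and $D\psi(z(t))$ is a contractible loop in $GL^+(2,\R)$ whenever $z(t)$ is closed. By \eqref{eq:mu} it holds for $\Psi_n$ as well, if $c\eta<1$.

Where $\widehat X=0$ and $\psi$ is locally the identity, the second component of $\Psi_n'$ differs from $v$ by at most $\eta\|\rmH\|_\infty$. Together with \eqref{eq:mu} and $i)$ this gives $iii)$, if we first take $\eta$ small and then $R$ large.

Finally, the $C^1$ bound on $B_n$ bounds $DV_t$, uniformly in $n$, on sets where $p$ is bounded. So the maps $\mu_n$ are equi-Lipschitz on $\{|p|\le C\}$, and $iv)$ follows from the equicontinuity of the fields $X_n$.
\end{proof}

\subsection{Spectral invariants}

Given $P>0$, we consider the symplectic four-torus
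$$
\mathcal M=(\R^2/\cZ_n)\times(\R/\Z)\times(\R/P\Z)\ni(\zeta,\phi,I),\qquad
\Omega=dI\wedge d\phi-B_n(\zeta)\,d\zeta_1\wedge d\zeta_2 .
$$
For $G\in C^\infty([0,1]\times\mathcal M)$, Hamilton's equations are
$$
\dot\zeta=-i\nabla_\zeta G/B_n,\qquad\dot\phi=\partial_IG,\qquad\dot I=-\partial_\phi G.
$$
By a {\em closed orbit} of $G$ we mean a solution $x:[0,1]\to\mathcal M$ that lifts to a closed curve in $\R^4$. Its {\em action} is
$$
\mathcal A_G(x)=\int_{\bar x}\Omega-\int_0^1G_t(x(t))\,dt,
$$
where $\bar x$ is any disc bounded by $x$.

Fix a smooth nondecreasing function $\alpha$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. For $K\in C^\infty(\mathcal M)$ we put
$$
(G\star K)_t=2\alpha'(2t)\,K+2\alpha'(2t-1)\,G_{\alpha(2t-1)} .
$$
Up to reparametrization, a trajectory of $G\star K$ follows the flow of $K$ for a unit of time, and then the flow of $G$ for a unit of time.

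The next proposition is all that we need from Floer theory. It is due to Schwarz \cite{Sch} and holds on any closed symplectically aspherical manifold; see also \cite{Oh} and \cite[Section 3]{BHS}.

\begin{Proposition}\label{P:Schwarz}
To any nonzero $a\in H_*(\mathcal M;\Z_2)$ and any $G$ one can associate a number $c(a,G)$ in such a way that:
\begin{itemize}
\item[$(S_1)$] $c(a,G)$ is the action of a closed orbit of $G$. The actions of the closed orbits of $G$ form a set of measure zero.
\item[$(S_2)$] $c(a,G)-c(a,G')\le\int_0^1\max_{\mathcal M}(G'_t-G_t)\,dt$.
\item[$(S_3)$] $c(a,G\star0)=c(a,G)$ and $c(a,G\star K)\le c([\mathcal M],G)+c(a,K)$.
\item[$(S_4)$] If $K\in C^\infty(\mathcal M)$ and $s>0$ is small, then $c(a,sK)=s\,c_{LS}(a,-K)$. Here $c_{LS}(a,f)$ is the infimum of the levels $t$ such that $a$ is represented by a cycle in $\{f<t\}$.
\end{itemize}
\end{Proposition}

The opposite sign convention for the action is recovered by changing the signs of both $G$ and $\Omega$. Property $(S_3)$ is the usual triangle inequality, combined with the invariance of $c$ under reparametrization of the two flows.

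We use two classes only, and write
$$
c^+(G)=c([\mathcal M],G),\qquad c^-(G)=c\big([\{\zeta=\text{const}\}],G\big).
$$
The next two lemmata rely on standard arguments. We give the proofs because we need constants independent of $n$ and $P$.

\begin{Lemma}\label{L:compute}
Let $g\in C^\infty(\mathcal M)$ depend only on $I$.
\begin{itemize}
\item[$i)$] $c^\pm(g)=\max(-g)$.
\item[$ii)$] Let $K=K(\zeta)\ge0$ be supported in $\D_1(\zeta_0)$ and radial about $\zeta_0$, with $|\nabla K|\le|\zeta-\zeta_0|$. Then $c^-(K)=-\max K$.
\item[$iii)$] If $n>2T$ and $G_t=g$ wherever $\zeta\notin\D_T$, then $|c^\pm(G)-c^\pm(g)|\le80\,T^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $f$ be $g$ or $K$, and let $0<s\le1$. All closed orbits of $sf$ are constant. Indeed, $sg$ translates $\phi$ at constant speed, and $sK$ rotates $\zeta$ about $\zeta_0$ with angular speed at most $2$. By $(S_1)$, $(S_2)$ and Sard's theorem, the function $s\mapsto c(a,sf)/s$ is continuous and takes values in a null set. So it is constant, and $c(a,f)=c_{LS}(a,-f)$ by $(S_4)$.

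This gives $ii)$. It also gives $i)$, because neither of our two classes is represented in the complement of a set $\{I=\text{const}\}$.

To prove $iii)$, take $K'=K'(\zeta)$ supported in $\D_{10T}$, equal to $4T\zeta_2$ on $\D_{9T}$, and such that $|K'|\le40T^2$. In a unit of time its flow moves each point of $\D_T$ horizontally by a distance between $8T/3$ and $8T$. So it maps $\D_T$ into its complement.

The flow of $G^s=g+s(G-g)$ preserves the set $\{\zeta\in\D_T\}$. Hence the second half of any closed orbit of $G^s\star K'$ avoids this set. The closed orbits of $G^s\star K'$ and their actions are therefore independent of $s$. By $(S_1)$ and $(S_2)$ we get $c^\pm(G\star K')=c^\pm(g\star K')$. By $(S_2)$ and $(S_3)$, removing $K'$ changes each side by at most $40T^2$.
\end{proof}

\begin{Lemma}\label{L:derivative}
Let $G^s$, $s\in[s_0,s_1]$, be a smooth family of Hamiltonians, and put $c(s)=c(a,G^s)$. There exist $s\in[s_0,s_1]$ and a closed orbit $x$ of $G^s$, with action $c(s)$, such that
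$$
-\int_0^1(\partial_sG^s_t)(x(t))\,dt\le\frac{c(s_1)-c(s_0)}{s_1-s_0}.
$$
The same statement holds with the opposite inequality.
\end{Lemma}

\begin{proof}
Choose functions $k_1,\dots,k_N$ on $\mathcal M$ whose differentials span every cotangent space, and let $K_y=\sum y_jk_j$. Denote by $\Phi(s,y,x)\in\R^4$ the displacement of $x\in\mathcal M$ under the lifted time-one map of $G^s\star K_y$. The zeros of $\Phi(s,y,\cdot)$ are the initial points of the closed orbits. For small $y$, the differential $\partial_y\Phi$ is onto. By the theorems of Sard and Fubini, for almost every small $y$ the origin is a regular value of $\Phi(s,y,\cdot)$ for almost every $s$.

Fix such a $y$. Near such an $s$ the closed orbits form finitely many smooth branches $x_j$. Closed orbits are critical points of the action, so the derivative of the action along $x_j$ is $-\int_0^1\partial_s(G^s\star K_y)(x_j)\,dt$. The function $c_y(s)=c(a,G^s\star K_y)$ is Lipschitz by $(S_2)$. If it is differentiable at $s$, then by $(S_1)$ it agrees to first order at $s$ with the action of one of the branches.

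On a set of positive measure, $c_y'$ is at most its mean value over $[s_0,s_1]$. On another such set it is at least its mean value. This proves both statements for the family $G^s\star K_y$. We conclude by letting $y\to0$, using $(S_2)$, $(S_3)$ and compactness.
\end{proof}

\section{The min-max levels and proof of the theorems}\label{S:proof}

Fix $r_\rmH<r_0<r_1$ and a rational $\eps\in(0,r_0/2)$. Let $C$, $R$ and $\Psi_n$ be given by Lemma \ref{L:normal}. Then fix integers $q\ge1$ and $P>\pi C^2$. We stress that $R$ does not depend on $q$, $P$ or $n$.

Take a smooth $h:\R\to[0,1]$ such that $h=0$ on $(-\infty,0]$, $h=1$ on $[1,\infty)$ and $h'>0$ on $(0,1)$. For $r\in[r_0,r_1]$ and $0<I<P$ we define
\begin{equation}\label{eq:G}
\begin{gathered}
G_{n,r}(t,\zeta,\phi,I)=qP\,h\big(n(|v|-r)\big)-qI,\qquad\text{where}\\
(z,v)=\Psi_n^{-1}(\zeta,p),\qquad p=\sqrt{I/\pi}\;e^{2\pi i(\phi+qt)} .
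\end{gathered}
\end{equation}
By $i)$ and $ii)$ in Lemma \ref{L:normal}, $G_{n,r}$ equals $-qI$ near $I=0$ and $-q(I-P)$ near $I=P$. So it is a smooth Hamiltonian on $\mathcal M$.

Consider a trajectory $x:[0,1]\to\R^4$ of the lifted flow of $G_{n,r}$ such that
\begin{equation}\label{eq:arc}
\phi(1)=\phi(0),\qquad I(1)=I(0)\in[0,P).
\end{equation}
Any closed orbit has a lift of this kind. The levels $I\in P\Z$ are invariant and $\dot\phi=-q$ on them, so $0<I(t)<P$. Thus \eqref{eq:G} associates to $x$ a curve $(z,v)$, along which $p$ is a loop of degree $q$.

For fixed $t$ we have $dp_1\wedge dp_2=dI\wedge d\phi$, and the shift by $qt$ cancels the term $-qI$ in Hamilton's equations. Hence $(z,v)$ is a non constant solution to \eqref{eq:flow}, with $f(\rho)=qPh(n(\rho-r))$. In particular $z$ has curvature $\hH_n/\rho$ for some $\rho\in(r,r+\frac1n)$, and its length is
\begin{equation}\label{eq:length}
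\ell=qPn\,h'\big(n(\rho-r)\big)=-\int_0^1(\partial_rG_{n,r})(t,x(t))\,dt .
\end{equation}
We call $\ell$ the {\em length} of $x$.

If $x$ is closed, then $z$ is closed and has turning number $q$, by $ii)$ in Lemma \ref{L:normal}. In this case $\oint I\,d\phi+q\int_0^1I\,dt=\frac12\oint ip\cdot dp$. Since $\Psi_n$ preserves symplectic areas, we obtain
\begin{equation}\label{eq:action}
\mathcal A_{G_{n,r}}(x)=E_\rho(z;\hH_n)-qP\,h\big(n(\rho-r)\big).
\end{equation}

We put $c_n^\pm(r)=c^\pm(G_{n,r})$. By $(S_2)$, these functions are nondecreasing in $r$.

\begin{Lemma}\label{L:bounds}
For $n$ large and $r\in[r_0,r_1]$,
$$
q\pi(r-2\eps)^2-320R^2\le c_n^\pm(r)\le q\pi(r+3\eps)^2+320R^2 .
$$
\end{Lemma}

\begin{proof}
Let $n>\max\{4R,1/\eps\}$ and $\zeta\notin\D_R+\cZ_n$. By $iii)$ in Lemma \ref{L:normal}, the inequality $|p|>r+2\eps$ implies $|v|>r+\frac1n$. For the same reason, the disc $\{\zeta\}\times\{|p|<r-\eps\}$ does not meet $\{|v|=r\}$. At its centre $|v|<r_0$, so $|v|<r$ on the whole disc.

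Choose smooth nondecreasing functions $f_\pm:[0,P]\to[0,qP]$ such that $f_-$ rises from $0$ to $qP$ within $[\pi(r-2\eps)^2,\pi(r-\eps)^2]$, and $f_+$ does so within $[\pi(r+2\eps)^2,\pi(r+3\eps)^2]$. Let $g_\pm=f_\pm(I)-qI$. We have just shown that $g_+\le G_{n,r}\le g_-$ on the part of $\mathcal M$ where $\zeta\notin\D_R$.

Take a cut-off function $0\le\xi(\zeta)\le1$, equal to $1$ on $\D_R$ and supported in $\D_{2R}$. Then
$$
(1-\xi)g_++\xi G_{n,r}\le G_{n,r}\le(1-\xi)g_-+\xi G_{n,r}\qquad\text{on }\mathcal M.
$$
By $(S_2)$ and Lemma \ref{L:compute} with $T=2R$,
$$
\max(-g_-)-320R^2\le c_n^\pm(r)\le\max(-g_+)+320R^2 .
$$
Finally, $\max(-g_-)\ge q\pi(r-2\eps)^2$ and $\max(-g_+)\le q\pi(r+3\eps)^2$.
\end{proof}

By Helly's theorem, along a subsequence the functions $c_n^\pm$ converge pointwise on $[r_0,r_1]$ to nondecreasing functions $\sigma^\pm$. We fix one such subsequence for each triple $(\eps,q,P)$, and let $n$ run through it.

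\begin{Definition}\label{D:tame}
A number $r\in(r_0,r_1)$ is {\em tame} if, for every triple $(\eps,q,P)$ as above,
$$
\limsup_{\delta\to0^+}\frac{\sigma^\pm(r+\delta)-\sigma^\pm(r)}\delta<\infty .
$$
\end{Definition}

\begin{Lemma}\label{L:tame}
Almost every $r\in(r_0,r_1)$ is tame. If $(a)$ or $(b)$ holds and $r_0<1<r_1$, then $r=1$ is tame.
\end{Lemma}

\begin{proof}
There are countably many triples, and monotone functions are differentiable almost everywhere. This proves the first statement.

For the second one, let $\delta>0$ be small and $n$ large. Lemma \ref{L:derivative} and \eqref{eq:length} give $s\in[1,1+\delta]$ and a closed orbit of $G_{n,s}$ with action $c_n^\pm(s)$ and length
$$
\ell\ge\frac{c_n^\pm(1+\delta)-c_n^\pm(1)}\delta .
$$
By \eqref{eq:action} and Lemma \ref{L:bounds}, the energy of the corresponding loop is bounded independently of $n$ and $\delta$. By Lemma \ref{L:length}, so is $\ell$. Now let $n\to\infty$.
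\end{proof}

From now on $r$ is a fixed tame number. We denote by $\cL_q$ the set of $(\rmH/r)$-loops with turning number $q$, and put
$$
\Sigma_q=\{q\pi r^2\}\cup\{E_r(u;\rmH)~|~u\in\cL_q\},\qquad\Sigma_q'=\Sigma_q\cup(\Sigma_q-qP).
$$

\begin{Lemma}\label{L:compact}
Let $n_k\to\infty$ and $s_k\to r$. Let $x_k$ be closed orbits of $G_{n_k,s_k}$ with bounded lengths, whose actions converge. Then the limit of the actions belongs to $\Sigma_q'$. In addition, $\sigma^\pm(r)\in\Sigma_q'$.
\end{Lemma}

\begin{proof}
Let $(z_k,v_k)$ be the curve associated to $x_k$, and let $\rho_k=|v_k|$, so that $\rho_k\to r$. By \eqref{eq:length} we have $h'(n_k(\rho_k-s_k))\to0$. Up to a subsequence, $h(n_k(\rho_k-s_k))$ therefore tends to $0$ or to $1$.

After a translation in $\cZ_{n_k}$ we can assume that $z_k(0)\in[-5n_k,5n_k]^2$. As the lengths are bounded, for large $k$ the loop $z_k$ lies in a disc on which $\hH_{n_k}=\rmH_{n_k}$. By \eqref{eq:flow} and the Ascoli--Arzel\`a theorem, a subsequence of $(z_k-z_k(0),v_k)$ converges in $C^1$. The limit of $v_k$ has degree $q$, so the limit curve is not constant.

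If $z_k(0)$ has a limit point, we obtain a loop $u\in\cL_q$ with $E_{\rho_k}(z_k;\rmH_{n_k})\to E_r(u;\rmH)$ along a subsequence. If $|z_k(0)|\to\infty$, then by $(H_\infty)$ the limit curve is a $q$-fold circle of radius $r$, and the energies tend to $q\pi r^2$. The first statement now follows from \eqref{eq:action}.

Since $r$ is tame, there is $L$ such that $c_n^\pm(r+\delta)-c_n^\pm(r)\le L\delta$, for any small $\delta$ and any $n$ large enough depending on $\delta$. Lemma \ref{L:derivative} gives $s\in[r,r+\delta]$ and a closed orbit of $G_{n,s}$ with length at most $L$ and action in $[c_n^\pm(r),c_n^\pm(r)+L\delta]$. We let $\delta\to0$ and $n\to\infty$, and apply the first statement.
\end{proof}

The next lemma takes the place of the comparison between $\rmH$ and its limit in \cite{CC,CM,Mu}.

\begin{Lemma}\label{L:gap}
If $\cL_q$ is finite, then $\sigma^-(r)\ne\sigma^+(r)$.
\end{Lemma}

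\begin{proof}
Assume that $\sigma^-(r)=\sigma^+(r)=\sigma$, and fix any $\zeta_0\in\R^2$. We will find a loop in $\cL_q$ passing within distance $C$ of $\zeta_0$. As $\zeta_0$ is arbitrary, this contradicts the finiteness of $\cL_q$.

Since $r$ is tame and the two levels agree, there is $L$ such that
\begin{equation}\label{eq:L}
c_n^+(r+\delta)-c_n^-(r)\le L\delta
\end{equation}
for any small $\delta$ and any $n$ large enough depending on $\delta$.

\medskip\noindent{\bf Step 1:} {\em Let $0<\eta<1$ and $U=\D_\eta(\zeta_0)$. For some $n>1/\eta$ and $s\in[r,r+\eta]$, there is a trajectory of $G_{n,s}$ that satisfies \eqref{eq:arc}, has length at most $L$, and has $\zeta(0),\zeta(1)\in U$.}

Take $K$ as in $ii)$ of Lemma \ref{L:compute}, supported in $U$, and let $e=\max K$. As $\Sigma_q'$ is finite, we can rescale $K$ so that $\sigma-e\notin\Sigma_q'$. By $(S_2)$, $(S_3)$ and Lemma \ref{L:compute},
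$$
c_n^-(s)-e\le c^-(G_{n,s}\star K)\le c_n^+(s)-e .
$$
By \eqref{eq:L}, the middle term increases by at most $L\delta$ on $[r,r+\delta]$. We apply Lemma \ref{L:derivative} to the family $G_{n,s}\star K$, and let $\delta\to0$ and $n\to\infty$. We obtain $n_k\to\infty$, $s_k\to r^+$ and closed orbits of $G_{n_k,s_k}\star K$ whose actions tend to $\sigma-e$.

The flow of $K$ does not move $\phi$ and $I$. So the second half of each of these orbits is a trajectory of $G_{n_k,s_k}$ satisfying \eqref{eq:arc}, and its length is at most $L$ by \eqref{eq:length}.

If the orbit starts at a point with $\zeta\notin U+\cZ_{n_k}$, its first half is constant and does not contribute to the action. Its second half is then a closed orbit of $G_{n_k,s_k}$ with the same action. By Lemma \ref{L:compact}, this happens for finitely many $k$ only. For the other $k$ we lift the orbit so that it starts with $\zeta\in U$. The flow of $K$ preserves $U$, and Step 1 follows.

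\medskip\noindent{\bf Step 2:} {\em Conclusion.}

Apply Step 1 with $\eta=1/k$, and let $(z_k,v_k)$ be the associated curves. In the coordinates $(\zeta,p)$, the endpoints of the $k$-th curve are joined by a segment of length less than $2/k$, on which $p$ is constant and $|p|\le C$. By $iv)$ in Lemma \ref{L:normal}, the diameter of this segment in the coordinates $(z,v)$ tends to zero. In particular, for large $k$ the segment lies in $\{|v|\ge r_0\}$.

By $ii)$ in the same lemma, $v$ has degree $q$ along the curve closed up by the segment. Hence the total rotation angle of $v_k$ tends to $2\pi q$. Moreover, $|z_k(0)-\zeta_0|\le C+1/k$ and the lengths are at most $L$. By \eqref{eq:flow}, a subsequence of $(z_k,v_k)$ converges in $C^1$ to a closed curve $(z,v)$, where $v$ has degree $q$. Then $z\in\cL_q$ and $|z(0)-\zeta_0|\le C$.
\end{proof}

\begin{Proposition}\label{P:main}
If $r$ is tame, then $\rmH/r$ satisfies the conclusions of Theorem \ref{T:main}.
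\end{Proposition}

\begin{proof}
Loops with turning number $1$ are primitive. So we can assume that $\cL_1$ is finite, possibly empty.

Suppose that, for some $q\ge1$, every loop in $\cL_q$ is the $q$-th iterate of a loop in $\cL_1$. Then $\cL_q$ is finite and $\Sigma_q=q\Sigma_1$. Given $\eps$, we choose $P$ so large that $\Sigma_q-qP$ lies below the lower bound in Lemma \ref{L:bounds}. By Lemmata \ref{L:bounds}, \ref{L:compact} and \ref{L:gap}, the numbers $\sigma^\pm(r)/q$ are two distinct points of
\begin{equation}\label{eq:final}
\Sigma_1\cap\Big[\pi(r-2\eps)^2-\frac{320R^2}q\,,\ \pi(r+3\eps)^2+\frac{320R^2}q\Big].
\end{equation}

Our supposition is trivially true for $q=1$. Thus $\Sigma_1$ has at least two points, and $\cL_1\ne\emptyset$.

Next, fix $\eps$ small, and with it $R$. For all large $q$, the interval in \eqref{eq:final} is too short to contain two points of the finite set $\Sigma_1$. So $\cL_q$ contains a loop that is not the $q$-th iterate of a loop in $\cL_1$. The turning number of a $k$-th iterate is a multiple of $k$. Hence, if $q$ is prime, this loop is primitive.
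\end{proof}

\subsection{Proof of Theorems \ref{T:main}, \ref{T:general} and \ref{T:ae}}

Assume $(a)$ or $(b)$. By Lemma \ref{L:rH} we can choose $r_\rmH<r_0<1<r_1$, and then $r=1$ is tame by Lemma \ref{L:tame}. Proposition \ref{P:main} gives Theorem \ref{T:general}. Theorem \ref{T:main} follows from it and from Lemma \ref{L:endpoint}.

For Theorem \ref{T:ae}, put $\lambda_\rmH=1/r_\rmH$ and $\lambda=1/r$. The case $\lambda>\lambda_\rmH$ is Lemma \ref{L:Taimanov}. For $\lambda<\lambda_\rmH$, cover $(r_\rmH,\infty)$ by countably many intervals $(r_0,r_1)$, and apply Lemma \ref{L:tame} and Proposition \ref{P:main} in each of them. \qed

\appendix
\section{Appendix. Final remarks}

The value of the limit in $(H_\infty)$ is only a normalization.

\begin{Corollary}
Let $\rmH\in C^0(\R^2)$ have a finite limit $l\ne0$ at infinity. If $N_\rmH\le1$ or $\kappa_\rmH<1$, then there exist infinitely many primitive $\rmH$-loops.
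\end{Corollary}

\begin{proof}
The function $l^{-1}\rmH(z/|l|)$ satisfies $(H_\infty)$ and has the same constants $N$ and $\kappa$ as $\rmH$. Its loops become $\rmH$-loops after a dilation and, if $l<0$, a change of orientation.
\end{proof}

The case $l=0$ has to be excluded: by \cite[Theorem A.2]{CM}, there is no loop if $\rmH\in C^0\cap L^2(\R^2)$ and $N_\rmH<1$. We end with the three facts announced after Theorem \ref{T:main}.

\begin{Claim}
There are smooth curvatures $\rmH$, with $\|\rmH-1\|_\infty$ and $N_\rmH$ arbitrarily small, that have no $\rmH$-loop.
\end{Claim}

\begin{proof}
For $0<t<1$ let $\rmH(z)=1+tz_1(1+|z|^2)^{-1/2}$. Then $\|\rmH-1\|_\infty=t$ and $N_\rmH=t/4$. This function is positive and Lipschitz, and $\partial_1\rmH>0$. By a theorem of Kirsch and Laurain \cite[Theorem 1.2]{KL}, no $\rmH$-loop exists.
\end{proof}

\begin{Claim}
Under the assumptions of Theorem \ref{T:main}, there may be exactly one loop with turning number $1$. It may also happen that all primitive loops have turning number $1$.
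\end{Claim}

\begin{proof}
Let $\rmH(z)=1+(1+|z|^2)^{-1}$, for which $N_\rmH=1/\sqrt3$. A loop with turning number $1$ is convex, hence embedded. Since $\rmH$ is positive and radially decreasing, it is a circle by \cite{Mu}. This circle is centred at the origin, because $\rmH$ is constant on it. Its radius solves $\rho+\rho/(1+\rho^2)=1$, which has exactly one root. For the second statement take $\rmH\equiv1$.
\end{proof}

\begin{Claim}
If $\rmH$ is locally Lipschitz, distinct primitive $\rmH$-loops have distinct images.
\end{Claim}

\begin{proof}
Let $u_1$ and $u_2$ be primitive loops with the same image. Take a short arc of $u_1$ on which $\rmH\ne0$. It is covered by finitely many compact embedded arcs of $u_2$, and by Baire's theorem one of them contains a subarc of it. There the two loops have the same nonzero curvature, hence the same orientation. By uniqueness for the Cauchy problem, they coincide up to a rotation of $\Sph^1$.
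\end{proof}

If $\rmH$ is merely continuous, the Cauchy problem may have several solutions. In that case we do not claim that our loops have distinct images.

\end{document}
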